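\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{ssect}[thm]{}

\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\I{\mathbb I}
\newcommand\FF{\mathcal F}
\newcommand\DD{\mathcal D}
\newcommand\MM{\mathcal M}
\newcommand\Can{2^\omega}
\newcommand\Sg[1]{\boldsymbol\Sigma^1_{#1}}
\newcommand\Pp[1]{\boldsymbol\Pi^1_{#1}}

\title[Total disconnectedness and separation dimension]{The descriptive complexity of total disconnectedness and of the separation dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54H05, 03E15, 54F45}

\begin{document}

\begin{abstract}
We prove that total disconnectedness is a $\Pp3$-complete property of Polish spaces, already in the plane. More generally, having separation dimension less than $n$ is $\Pp{2n+1}$-complete, and the corresponding Cantor manifold property is $\Pp{2n}$-complete. Thus one inductive definition of dimension, which on compact spaces gives the usual one, produces complete sets at all the higher levels of the projective hierarchy.
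\end{abstract}

\maketitle

Let $X$ be a Polish space and let $\FF(X)$ be the Effros Borel space of its closed subsets. A count of quantifiers shows that the connected members of $\FF(X)$ form a $\Pp2$ set, and that the totally disconnected ones (those having no connected subset with more than one point) form a $\Pp3$ set. Debs and Saint Raymond \cite{conn} proved that the first bound is attained. To our knowledge the exact class of the second set has not been determined.

Behind this question lies an older one: how far up the projective hierarchy do the notions of ordinary analysis and topology go? The classical examples (see \cite{be} and \cite[Section 37]{ke}) reach the third level in analysis and the second level in topology. Our first result supplies a topological example at the third level.

\medskip\noindent{\bf Theorem A.} {\it There is a Polish space $X\subset\R^2$ whose totally disconnected closed subsets form a $\Pp3$-complete set.}

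\medskip
Total disconnectedness is the first step of an inductive definition of dimension. The \emph{separation dimension} $t$ of Steinke \cite{st} (see also \cite{acp}) is given by $t(\emptyset)=-1$ and the following rule: $t(X)\leq n$ if every subspace of $X$ with more than one point can be disconnected by removing a closed set $L$ with $t(L)\leq n-1$. So $t(X)\leq0$ means that $X$ is totally disconnected, and on compact metrizable spaces $t$ is the usual dimension. By analogy with Cantor manifolds, we call \emph{Cantor $n$-space} a space with more than one point which is disconnected by no closed set $L$ with $t(L)\leq n-2$. We set
$$\MM_n(X)=\{F\in\FF(X): F\text{ is a Cantor $n$-space}\},\qquad
\DD_n(X)=\{F\in\FF(X): t(F)<n\}.$$
Our main result says that each additional dimension costs exactly two real quantifiers.

\medskip\noindent{\bf Theorem B.} {\it Let $n\geq1$. For every Polish space $X$ the set $\MM_n(X)$ is $\Pp{2n}$ and the set $\DD_n(X)$ is $\Pp{2n+1}$. There is an $n$-dimensional Polish space $X$ for which $\MM_n(X)$ is $\Pp{2n}$-complete and $\DD_n(X)$ is $\Pp{2n+1}$-complete.}

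\medskip
The dimension of $X$ cannot be lowered, since both sets are trivial when $\dim X<n$. Letting $n$ vary, we leave the projective hierarchy altogether.

\medskip\noindent{\bf Theorem C.} {\it The set $\{F\in\FF(\R^\omega): t(F)=\dim F\}$ is not projective.}

\medskip
The closest earlier results are the following.

\smallskip
{\it a) The arc-connected compact sets form a $\Pp2$-complete set in $\R^3$} (Ajtai, Becker; see \cite[37.11]{ke}), {\it and a $\check{\mathcal A}(\Pp1)$-complete set in $\R^2$} \cite{arc}.

{\it b) For some Polish space $X$ the connected members of $\FF(X)$ form a $\Pp2$-complete set} \cite{conn}.

{\it c) For some analytic space $X$ the zero-dimensional members of $\FF(X)$ form a $\Sg2$-complete set} \cite{zero}.

\smallskip\noindent
Apart from the dimension of $X$, the assertion of Theorem B about $\MM_1(X)$ is b). Sets of arbitrarily high projective level are known to occur in logic and automata theory \cite{hs}, but we know of no earlier example coming from a topological invariant.

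Our construction parallels two ideas from the paper \cite{arc} of Debs and Saint Raymond. For their lower bound they use compact sets, due to Becker, which an arc can cross exactly when a given tree is ill-founded. They insert these as \emph{gates} in a fixed frame, and the shape of the frame performs the Suslin operation on the conditions attached to the gates. Our frames perform a real quantifier, and what comes out is again a gate, one dimension higher, so that the construction can be repeated. For their upper bound they use, after Moore, a countable family of \emph{traps}, one of which catches any given triod. We too lay countably many traps, which catch every partition that does not run along the gates.

Three ingredients are borrowed. Placing a copy of the parameter space in every rational interval comes from the proof of c) in \cite{zero}. The one-dimensional frame is a variant of the connected graphs of Kuratowski and Sierpi\'nski \cite{ks}. The diagonal argument inside each trap belongs to the classical constructions of totally disconnected spaces of large dimension \cite{ma,rsw}.

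\section{Some descriptive and topological preliminaries}

All spaces are separable and metrizable, and $\I=[0,1]$. If $E$ is a subset of a product, then $E_a$ and $E_{a,b}$ are the sections obtained by fixing the first coordinate, or the first two. Finite powers of $\Can$ are identified with $\Can$ when convenient. A subset of a standard Borel space is \emph{complete} for a projective class if it belongs to this class and every subset of $\Can$ in the class is its inverse image under a Borel mapping.

\begin{ssect}\label{codes} \emph{Codes for open sets:}
Given a space with a fixed base $(B_i)_{i\in\omega}$, we set $O_\alpha=\bigcup\{B_i:\alpha(i)=1\}$ for $\alpha\in\Can$. Every open set is of this form, and the relation ``$x\in O_\alpha$'' is open in $(\alpha,x)$. If $\alpha\vee\beta$ denotes the pointwise maximum, then $O_{\alpha\vee\beta}=O_\alpha\cup O_\beta$.
\end{ssect}

\begin{ssect}\label{cantor} \emph{Cantor sets:}
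Given any sequence of nonempty open intervals, we can choose pairwise disjoint Cantor sets of irrationals, one in each interval. This is done by induction, since a finite union of Cantor sets is closed and nowhere dense.
\end{ssect}

\begin{ssect} \emph{Dimension:}
A \emph{partition} of a space $M$ is a set $M\setminus(U\cup V)$, where $U$ and $V$ are disjoint nonempty open subsets of $M$. Let $N^d_m$ be the set of points of $\R^d$ with at most $m$ rational coordinates, and let $N_m=N^{2m+1}_m$. We use the following classical facts (see \cite[Chapter 1]{en}).
\begin{enumerate}
\item[(D1)] The dimension is monotone, it equals the small inductive dimension, and $\dim(\Can\times Z)=\dim Z$. A space covered by countably many $F_\sigma$ subsets of dimension $\leq m$ has dimension $\leq m$.
\item[(D2)] For $m\leq d$ the set $N^d_m$ is a dense $G_\delta$ of $\R^d$ of dimension $m$. Every space of dimension $\leq m$ embeds in $N_m$.
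\item[(D3)] A subset of $\R^n$ with empty interior has dimension $\leq n-1$. A partition of $\R^n$ has dimension $\geq n-1$.
\item[(D4)] (Cantor manifold theorem) A compact space of finite dimension $n\geq1$ has a compact subspace with more than one point, all of whose partitions have dimension $\geq n-1$.
\end{enumerate}
\end{ssect}

\section{The separation dimension}

\begin{defin}
We write $t(X)\leq-1$ if $X=\emptyset$. For $n\geq0$ we write $t(X)\leq n$ if every subspace of $X$ with more than one point has a partition $L$ with $t(L)\leq n-1$. These conditions get weaker as $n$ grows, and $t(X)$ is the least $n$ for which the condition holds, or $\infty$ if there is none.

For $n\geq1$, a \emph{Cantor $n$-space} is a space with more than one point, all of whose partitions $L$ satisfy $t(L)\geq n-1$.
\end{defin}

The next proposition is not new; we include its short proof.

\begin{prop}\label{basic}
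a) If $Y\subset X$ then $t(Y)\leq t(X)$.

b) For $n\geq1$, we have $t(X)\geq n$ if and only if some closed subset of $X$ is a Cantor $n$-space.

c) $t(X)\leq\dim X$, with equality if $X$ is compact and finite-dimensional.
\end{prop}

\begin{proof}
Part a) is immediate. By definition, $t(X)\geq n$ if and only if some $M\subset X$ is a Cantor $n$-space. Any partition of $\overline M$ traces a partition on $M$, so by a) $\overline M$ is a Cantor $n$-space too. This gives b).

Suppose that $\dim X\leq n$ and that $M\subset X$ has more than one point. Then $M$ has a nonempty, non-dense open subset whose boundary has dimension $\leq n-1$, and this boundary is a partition of $M$. So $t\leq\dim$ by induction. Conversely, we check by induction on $n$ that $t(K)\geq n$ whenever $K$ is compact and $n\leq\dim K<\infty$. This is clear for $n=0$. For $n\geq1$, the partitions of the subspace given by (D4) are compact of dimension $\geq n-1$, so this subspace is a Cantor $n$-space.
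\end{proof}

\begin{lem}\label{fibres}
Let $n\geq1$ and let $\pi:X\to\R$ be continuous. Suppose that $t(\pi^{-1}(c))<n$ for all $c$, and that $t(\pi^{-1}(c))<n-1$ for a dense set of $c$. Then $t(X)<n$.

In particular a set $E\subset\Can\times Z$ satisfies $t(E)<n$ if and only if $t(E_w)<n$ for all $w\in\Can$.
\end{lem}

\begin{proof}
Let $M\subset X$ have more than one point. We need a partition $L$ of $M$ with $t(L)<n-1$. If $\pi$ is constant on $M$, the first hypothesis provides it. Otherwise choose $c$ strictly between two values of $\pi$ on $M$ with $t(\pi^{-1}(c))<n-1$, and take $L=M\cap\pi^{-1}(c)$. For the last statement, view $\Can$ as a nowhere dense subset of $\R$.
\end{proof}

\begin{lem}\label{finite}
Let $n\geq2$, let $B$ be a partition of $\R^n$ and let $S$ be a finite set. Then $t(B\setminus S)\geq n-1$.
\end{lem}

\begin{proof}
The set $B$ is the union of $B\cap S$ and of countably many compact subsets of $B\setminus S$. Since $\dim B\geq n-1\geq1$, one of the latter has dimension $\geq n-1$ by (D1). Apply Proposition \ref{basic}.
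\end{proof}

\begin{prop}\label{upper}
For every Polish space $X$ and all $n\geq1$, the set $\MM_n(X)$ is $\Pp{2n}$ and the set $\DD_n(X)$ is $\Pp{2n+1}$.
\end{prop}

\begin{proof}
With the notation of \ref{codes} let $F_\alpha=X\setminus O_\alpha$. Each $F\in\FF(X)$ equals $F_\alpha$ for the code given by $\alpha(i)=1\iff B_i\cap F=\emptyset$, and this code is a Borel function of $F$. So it suffices to consider
$$M_n=\{\alpha:F_\alpha\text{ is a Cantor $n$-space}\}\quad\text{and}\quad D_n=\{\alpha:t(F_\alpha)<n\}.$$
The set $D_0=\{\alpha:F_\alpha=\emptyset\}$ is $\Pp1$. Suppose that $D_{n-1}$ is $\Pp{2n-1}$. We have $\alpha\in M_n$ if and only if $F_\alpha$ has two points (an analytic condition) and for all $\beta,\gamma$:
$$F_\alpha\cap O_\beta=\emptyset\ \text{ or }\ F_\alpha\cap O_\gamma=\emptyset\ \text{ or }\ F_\alpha\cap O_\beta\cap O_\gamma\neq\emptyset\ \text{ or }\ \alpha\vee\beta\vee\gamma\notin D_{n-1}.$$
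Each of the four alternatives is $\Pp{2n}$, hence so is $M_n$. By Proposition \ref{basic} b),
$$\alpha\in D_n\iff\forall\beta\ \ \alpha\vee\beta\notin M_n,$$
so $D_n$ is $\Pp{2n+1}$.
\end{proof}

\section{Gates and frames}

\begin{defin}
Let $m\geq0$ and $A\subset\Can$. An \emph{$m$-gate for $A$} is a $G_\delta$ set $Y\subset\Can\times N_m$ such that for all $z$:
$$z\in A\iff t(Y_z)=m.$$
\end{defin}

Since $t(Y_z)\leq\dim N_m=m$, we then have $t(Y_z)<m$ for $z\notin A$. The space $N_0$ is that of the irrationals, and a $0$-gate for $A$ is just a $G_\delta$ subset of $\Can\times N_0$ with projection $A$. So every analytic set has a $0$-gate. The following theorem is the inductive step.

\begin{thm}\label{frame}
Let $n\geq1$ and suppose that $A\subset\Can\times\Can$ has an $(n-1)$-gate. Then there are a Polish space $Z$ with $\dim Z\leq n$ and a $G_\delta$ set $X\subset\Can\times Z$ such that for all $z\in\Can$:
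\begin{enumerate}
\item $X_z$ is dense in $Z$;
\item if $A_z=\Can$ then $X_z$ is a Cantor $n$-space;
\item if $A_z\neq\Can$ then $t(X_z)<n$.
\end{enumerate}
\end{thm}

The space $Z$, which we call the \emph{frame}, depends only on $n$ and is fibred over $\I$. If $Y$ is the given gate, then $X_z$ is obtained by shrinking some fibres of $Z$, so that each set $Y_{z,x}$ appears over a dense set of points. A single $x$ with $(z,x)\notin A$ then yields (3), by Lemma \ref{fibres}. The difficulty is to secure (2) while keeping all fibres small and the set $X$ a $G_\delta$. We treat $n=1$ in Section \ref{one} and $n\geq2$ in Section \ref{high}.

\section{The one-dimensional frame}\label{one}

By \ref{cantor} fix pairwise disjoint Cantor sets $C_k\subset\I\setminus\Q$ such that every nonempty open interval of $\I$ contains one of them, and fix homeomorphisms $h_k:C_k\to\Can$. The set $R=\I\setminus\bigcup_kC_k$ is dense in $\I$. For $u\in\I\setminus C_k$ let $g_k(u)=\sin\bigl(1/\operatorname{dist}(u,C_k)\bigr)$, and set
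$$Z=\{(u,v)\in\I\times[-1,1]^\omega:\ \forall k\ (u\in C_k\ \text{ or }\ v_k=g_k(u))\}.$$
This set is compact. Over a point $u\in R$ it has a single point, which we denote by $\hat u$. Over a point of $C_k$ it is an arc, on which only the coordinate $v_k$ varies. So $(u,v)\mapsto(u,\sum_k2^{-k}v_k)$ embeds $Z$ in the plane as a set with empty interior, and $\dim Z\leq1$.

\begin{lem}\label{gaps}
Let $p=(c,v)\in Z$ with $c\in C_k$, and let $O$ be a neighbourhood of $p$ in $Z$. If $J$ is a small enough open interval around $c$, then every component of $J\setminus C_k$ contains a point $u\in R$ with $\hat u\in O$. In particular $\{\hat u:u\in R\}$ is dense in $Z$.
\end{lem}

\begin{proof}
For $j\neq k$ the function $g_j$ is defined and continuous near $c$. Hence there is $\varepsilon>0$ such that, for $J$ small enough, $O$ contains all $(u,v')\in Z$ with $u\in J$ and $|v'_k-v_k|<\varepsilon$. A component $G$ of $J\setminus C_k$ has an endpoint in $C_k$, so $g_k(G)=[-1,1]$. Thus the open set $\{u\in G:|g_k(u)-v_k|<\varepsilon\}$ is nonempty, and it meets $R$.
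\end{proof}

\begin{proof}[Proof of Theorem \ref{frame} for $n=1$]
Let $Y$ be a $0$-gate for $A$. Identify $N_0$ with the set of irrationals of $[-1,1]$, and let
$$X=\{(z,u,v)\in\Can\times Z:\ \forall k\ (u\notin C_k\ \text{ or }\ (z,h_k(u),v_k)\in Y)\}.$$
For each $k$ the condition in brackets defines the union of an open set and a $G_\delta$ set, so $X$ is a $G_\delta$. Each $X_z$ contains all the points $\hat u$, which gives (1).

The fibre of $X_z$ over $u$ is a singleton if $u\in R$, and is homeomorphic to $Y_{z,h_k(u)}$ if $u\in C_k$. So all fibres are totally disconnected. If $(z,x)\notin A$, the fibres over the dense set $\{h_k^{-1}(x):k\in\omega\}$ are empty. Now (3) follows from Lemma \ref{fibres}.

Suppose that $A_z=\Can$. To prove (2) we must show that every continuous $\chi:X_z\to\{0,1\}$ is constant. All fibres are nonempty, so we can choose a point $s(u)\in X_z$ over each $u\in\I$. Set $f=\chi\circ s$. As $s(\I)$ is dense in $X_z$, it is enough to show that the closed set $F$ of points at which $f$ is not locally constant is empty.

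Since $Z$ is compact and has only one point over each $u\in R$, the mapping $s$ is continuous at every point of $R$. Hence $F\subset\bigcup_kC_k$. If $F\neq\emptyset$, Baire's theorem gives an open interval $J_0$ and an integer $k$ with $\emptyset\neq F\cap J_0\subset C_k$. Pick $c\in F\cap J_0$ and a neighbourhood $O$ of $s(c)$ such that $\chi$ is constant on $O\cap X_z$. Let $J\subset J_0$ be given by Lemma \ref{gaps}.

Each component of $J\setminus C_k$ misses $F$, so $f$ is constant on it, and by the choice of $J$ the constant is $f(c)$. For $c'\in J\cap C_k$, the point $s(c')$ is a limit of points $\hat u$ with $u\in J\cap R$, so $f(c')=f(c)$ as well. Thus $f$ is constant on $J$, which contradicts $c\in F$.
\end{proof}

\section{Frames of higher dimension}\label{high}

In this section $n\geq2$, $d=2n-1$ and $N=N_{n-1}\subset\R^d$. The space $N$ contains a cube of dimension $n-1$ (give irrational values to $n$ of the coordinates), so $t(N)=n-1$. We write
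$$\R^d\setminus N=\bigcup\nolimits_{j\in\omega}E_j,$$
where the $E_j$ are the affine subspaces obtained by giving rational values to $n$ coordinates.

We say that an $n$-dimensional affine subspace of $\R^d$ is \emph{transverse} if it is contained in $N^d_n$ and meets each $E_j$ in at most one point.

\begin{lem}\label{transverse}
Any two nonempty open subsets $W,W'$ of $\R^d$ are met by a common transverse subspace.
\end{lem}

\begin{proof}
Choose $a_0\in W$, $a_1\in W'$ and $a_2,\dots,a_n\in\R^d$ so that the $(n+1)d$ coordinates of these points are algebraically independent over $\Q$. Let $\Delta$ be their affine hull. The projections of the $a_i$ on any $n$ coordinates are affinely independent. So $\Delta$ has dimension $n$ and each such projection is one-to-one on $\Delta$. Hence $\Delta$ meets each $E_j$ at most once.

Suppose that the projection $q$ of some point of $\Delta$ on some $n+1$ coordinates is rational, and let $a'_i$ be the corresponding projection of $a_i$. Then $\det(a'_0-q,\dots,a'_n-q)=0$. This is a nontrivial polynomial relation over $\Q$ between the coordinates of the $a_i$, which is impossible.
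\end{proof}

\begin{ssect} \emph{Partition traps:}
Enumerate as $(J_k,W_k,W'_k)_{k\in\omega}$ all triples formed by an open interval $J_k\subset\I$ with rational endpoints and two rational open balls of $\R^d$. For each $k$ fix a transverse subspace $\Delta_k$ meeting $W_k$ and $W'_k$. By \ref{cantor} fix Cantor sets $C_k,T_k\subset J_k\setminus\Q$, all of them pairwise disjoint, and homeomorphisms $h_k:C_k\to\Can$ and $e_k:T_k\to\Can$. The sets $C_k$ will carry the gates, and the sets $T_k$ the traps.

Code the open subsets of $\I\times\R^d$ as in \ref{codes}. The set
$$\Omega_k=\{(c,v)\in T_k\times\Delta_k:\ (c,v)\in O_{e_k(c)}\}$$
is open in $T_k\times\Delta_k$. The $k$-th \emph{trap} is
$$\Gamma_k=\{(c,v)\in T_k\times\Delta_k:\ v\text{ is in the boundary of }(\Omega_k)_c\text{ in }\Delta_k\}.$$
A pair $(c,v)\in T_k\times\Delta_k$ is in $\Gamma_k$ if and only if $(c,v)\notin\Omega_k$ and, for each $i$, there is $v'$ with $\|v-v'\|<2^{-i}$ and $(c,v')\in\Omega_k$. For fixed $i$ the last condition is open, so $\Gamma_k$ is a $G_\delta$.

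The frame is
$$Z=(\I\times N)\ \cup\ \bigcup_k\Bigl(\Gamma_k\setminus\bigcup_{j\leq k}(\I\times E_j)\Bigr).$$
We remove the first $k+1$ sets $\I\times E_j$ from the $k$-th trap in order to make $Z$ Polish. By transversality, this removes only finitely many points from each fibre of the trap.
\end{ssect}

\begin{lem}\label{small}
The set $Z$ is a $G_\delta$ of dimension $\leq n$, and $t(Z_c)=n-1$ for all $c\in\I$.
\end{lem}

\begin{proof}
The traps are pairwise disjoint. So $(c,v)\in Z$ if and only if, for each $j$ with $v\in E_j$, there is $k<j$ with $(c,v)\in\Gamma_k$. In other words
$$(\I\times\R^d)\setminus Z=\bigcup_j\Bigl((\I\times E_j)\setminus\bigcup_{k<j}\Gamma_k\Bigr),$$
and this is an $F_\sigma$ set. The sets $\I\times N$ and $T_k\times\Delta_k$ are contained in $N^{d+1}_n$, so $\dim Z\leq n$.

If $c\notin\bigcup_kT_k$ then $Z_c=N$. If $c\in T_k$ then $N\subset Z_c\subset N\cup B$, where $B=(\Gamma_k)_c$ is closed and nowhere dense in $\Delta_k$. By (D3), $\dim B\leq n-1$. Both $B$ and $N\setminus B$ are $F_\sigma$ in $N\cup B$, so $\dim(N\cup B)\leq n-1$ by (D1). In either case $t(Z_c)=n-1$.
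\end{proof}

\begin{lem}\label{trap}
Let $U,V$ be disjoint open subsets of $\I\times\R^d$ whose projections on $\I$ meet. Then there are $k$ and $c\in T_k$ such that $t\bigl(Z_c\setminus(U_c\cup V_c)\bigr)\geq n-1$.
\end{lem}

\begin{proof}
Choose $k$ with $J_k\times W_k\subset U$ and $J_k\times W'_k\subset V$. Then choose $c\in T_k$ with $O_{e_k(c)}=U$, so that $(\Omega_k)_c=U_c\cap\Delta_k$. Since $c\in J_k$, the sets $U_c\cap\Delta_k$ and $V_c\cap\Delta_k$ are nonempty; they are also disjoint and open in $\Delta_k$. Hence the boundary $B=(\Gamma_k)_c$ of the first one is a partition of $\Delta_k$, and it misses $U_c\cup V_c$. The set $S=\Delta_k\cap\bigcup_{j\leq k}E_j$ is finite and $B\setminus S\subset Z_c$. We conclude by Lemma \ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frame} for $n\geq2$]
Let $Y\subset\Can\times\Can\times N$ be an $(n-1)$-gate for $A$, and let
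$$X=\{(z,c,v)\in\Can\times Z:\ \forall k\ (c\notin C_k\ \text{ or }\ (z,h_k(c),v)\in Y)\}.$$
As in Section \ref{one}, $X$ is a $G_\delta$. We have $X_{z,c}=Y_{z,h_k(c)}$ if $c\in C_k$, and $X_{z,c}=Z_c$ if $c\notin\bigcup_kC_k$. In particular $X_z$ contains $(\I\cap\Q)\times N$, so it is dense in $\I\times\R^d$. This gives (1).

All fibres satisfy $t(X_{z,c})<n$. If $(z,x)\notin A$, then $t(X_{z,c})<n-1$ for all $c$ in the dense set $\{h_k^{-1}(x):k\in\omega\}$. So (3) follows from Lemma \ref{fibres}.

Suppose that $A_z=\Can$. Then $t(X_{z,c})=n-1$ for \emph{every} $c\in\I$. Let $L$ be a partition of $X_z$. We can write $L=X_z\setminus(U\cup V)$, where $U,V$ are nonempty open subsets of $\I\times\R^d$ with $U\cap V\cap X_z=\emptyset$. By density, $U\cap V=\emptyset$. There are two cases.

\smallskip
-- If the projections of $U$ and $V$ on $\I$ meet, take $c\in T_k$ as in Lemma \ref{trap}. Then $X_{z,c}=Z_c$, so $L_c=Z_c\setminus(U_c\cup V_c)$ and $t(L_c)\geq n-1$.

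-- If not, these projections are disjoint nonempty open subsets of $\I$, so some $c\in\I$ belongs to neither. Then $L_c=X_{z,c}$ and $t(L_c)=n-1$.

\smallskip\noindent
In both cases $t(L)\geq n-1$, which proves (2).
\end{proof}

\section{The exact complexity of $\MM_n(X)$ and $\DD_n(X)$}

\begin{thm}\label{main}
Let $n\geq1$, let $P\subset\Can\times\Can$ be a $\Pp{2n}$ set and let $S=\{z:\exists w\ (z,w)\in P\}$. There are a Polish space $X$ with $\dim X\leq n$ and Borel mappings $\Phi:\Can\times\Can\to\FF(X)$ and $\Psi:\Can\to\FF(X)$ such that
$$(z,w)\in P\iff\Phi(z,w)\in\MM_n(X)\qquad\text{and}\qquad z\notin S\iff\Psi(z)\in\DD_n(X).$$
Moreover $S$ has an $n$-gate.
\end{thm}

\begin{proof}
We argue by induction on $n$. Write $(z,w)\in P\iff\forall x\ (z,w,x)\in A$, where $A\subset(\Can)^3$ is $\Sg{2n-1}$. The set $A$ has an $(n-1)$-gate. Indeed, if $n=1$ it is analytic, and if $n\geq2$ it is the projection of a $\Pp{2n-2}$ set and the induction hypothesis applies.

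Apply Theorem \ref{frame} with the pair $(z,w)$ as parameter. We get a $G_\delta$ set $X\subset\Can\times\Can\times Z$, of dimension $\leq n$, such that $X_{z,w}$ is a Cantor $n$-space if $(z,w)\in P$, and $t(X_{z,w})<n$ otherwise. Set
$$\Phi(z,w)=\{(z,w)\}\times X_{z,w}\qquad\text{and}\qquad\Psi(z)=\{z\}\times X_z.$$
These sets are closed in $X$. The first equivalence is clear, and the second one follows from the last statement of Lemma \ref{fibres}.

Let $O\subset\Can\times\Can\times Z$ be open. Each $X_{z,w}$ is dense in $Z$, so $\Phi(z,w)$ meets $O$ if and only if $O_{z,w}\neq\emptyset$, and $\Psi(z)$ meets $O$ if and only if $O_z\neq\emptyset$. These are open conditions, hence $\Phi$ and $\Psi$ are Borel.

Finally, embed $\Can\times Z$ in $N_n$ by (D2). Then $X$ becomes a Polish subspace, hence a $G_\delta$ subset, of $\Can\times N_n$, and $t(X_z)=n$ if and only if $z\in S$. So $X$ is an $n$-gate for $S$.
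\end{proof}

\begin{proof}[Proof of Theorem B]
The upper bounds are Proposition \ref{upper}. Apply Theorem \ref{main} once to a $\Pp{2n}$-complete set $P$, and once to a set $P$ whose projection is $\Sg{2n+1}$-complete. Let $X$ be the topological sum of the two spaces obtained. Then $\MM_n(X)$ and $\DD_n(X)$ are both complete. As $X$ contains a Cantor $n$-space, $n\leq t(X)\leq\dim X\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $n\geq1$, let $S\subset\Can$ be $\Sg{2n+1}$, and take $X$ and $\Psi$ as in Theorem \ref{main}. By a theorem of Mazurkiewicz \cite{ma} there is a totally disconnected Polish space $H$ of dimension $n$. Embed the topological sum of $X$ and $H$ as a closed subset of $\R^\omega$ \cite[4.17]{ke}. The mapping $z\mapsto\Psi(z)\cup H$ is Borel, and all its values have dimension $n$. By Lemma \ref{fibres}, $t(\Psi(z)\cup H)=n$ if and only if $z\in S$. So every projective subset of $\Can$ is Borel reducible to the set in Theorem C, which is therefore not projective.
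\end{proof}

\section{The planar case}

Here $Z$ is the frame of Section \ref{one}. For $n=1$ the spaces given by Theorem \ref{main} lie in $\Can\times\Can\times Z$, so it remains to embed $\Can\times Z$ in the plane. Moore's theorem, on which the planar bound of \cite{arc} rests, would forbid this if $Z$ contained a triod. We show that $Z$ is in fact \emph{arc-like}: for each $\varepsilon>0$ it has a continuous mapping onto $\I$ whose fibres have diameter less than $\varepsilon$.

\begin{lem}\label{arclike}
$Z$ is an arc-like continuum.
\end{lem}

\begin{proof}
The compact space $Z$ projects onto $\I$ with connected fibres, so it is connected.

Fix $r\in\omega$ and $\delta>0$. The sets $C_0,\dots,C_r$ are disjoint, compact and nowhere dense in $(0,1)$. So their union is covered by finitely many pairwise disjoint closed intervals, as short as we like, each of which meets exactly one set $C_k$ with $k\leq r$ and has its endpoints in it. Enlarge each of them slightly to an interval $[a,b]$ with $a,b\notin C_k$, $g_k(a)=-1$ and $g_k(b)=1$. We may assume that the enlarged intervals are still disjoint and have length less than $\delta$, and that on $[a,b]$ each $g_j$ with $j\leq r$, $j\neq k$, is defined and varies by less than $\delta$.

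Define $f(u,v)=a+(b-a)(1+v_k)/2$ if $u$ lies in such an interval $[a,b]$, and $f(u,v)=u$ otherwise. The two formulas agree when $u=a$ or $u=b$, so $f$ is a continuous mapping of $Z$ onto $\I$. Suppose that $f(u,v)=f(u',v')$. Either $u=u'$ lies outside all the intervals, or $u$ and $u'$ lie in the same interval and $v_k=v'_k$. In both cases $|u-u'|<\delta$ and $|v_j-v'_j|<\delta$ for all $j\leq r$. Since $r$ and $\delta$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
Roberts \cite{ro} proved that the plane, and hence the square $\I^2$, contains uncountably many pairwise disjoint copies of any arc-like continuum. Van Douwen \cite{vd} proved that a compact metrizable space which contains uncountably many pairwise disjoint copies of a compact space $K$ contains a copy of $\Can\times K$. So by Lemma \ref{arclike} the space $\Can\times\Can\times Z$ embeds in $\R^2$.

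Apply Theorem \ref{main} with $n=1$ and $S$ a $\Sg3$-complete set. The space $X$ is then planar, and $\DD_1(X)$, which is $\Pp3$ by Proposition \ref{upper}, is $\Pp3$-complete.
\end{proof}

\begin{rems}
a) The set of non-constructible elements of $\Can$ is $\Pp2$, so it has the form $\{z:A_z=\Can\}$ with $A$ analytic. For this $A$, Theorem \ref{frame} gives a planar Polish space which, by Lemma \ref{fibres}, is totally disconnected if and only if every real is constructible.

b) All the spaces constructed above are finite-dimensional. Our method does not decide whether $\{F\in\FF(\R^\omega):t(F)<\infty\}$ is projective.
\end{rems}

\end{document}
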